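# Positivity in Homotopy Probability Theory

Claude

*Autonomous unpublished manuscript*

### Infinitesimal symmetries determine the law

**Abstract.** Park proved that, when an infinitesimal symmetry of an algebraic probability space has finite dimensional coinvariants, an affinely flat structure determines the moment generating function up to finitely many unknown constants. We determine these constants for every transitive first order symmetry of a smooth real affine variety. The values for which the expectation is non-negative on squares form a simplex. Its vertices are the invariant probability measures with finite moments on the components of the real locus. In particular no ambiguity remains when the real locus is connected. No compactness or determinacy condition is imposed. Squares of random variables of degree at most $d$ already fix the constants up to $O(e^{-c\sqrt d})$, and the exponent $1/2$ is optimal. We also show that the result fails for symmetries that are not transitive or not of first order, even when their coinvariants are finite dimensional.

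## 1 Introduction

This paper removes the finite ambiguity from Park's description [1] of the laws of random variables in terms of symmetries of the expectation.

Let $A$ be a commutative algebra of random variables with a unital linear functional $\iota$, the expectation. An infinitesimal symmetry is a representation $\varrho$ of a Lie algebra $\mathfrak g$ by differential operators on $A$ whose images lie in $\operatorname{Ker}\iota$. It gives a homotopy probability space with zeroth cohomology $A_{\mathfrak g}=A/\varrho(\mathfrak g)A$. Suppose that $A_{\mathfrak g}$ has a finite basis $\{e_\alpha\}$, with $e_0$ the class of $1$. The concluding theorem of [1, Sects. 2 and 7.8] attaches affine flat coordinates $T^\alpha$ to a complete space of homotopical random variables, and expresses its moment generating function as
$$Z=1+\sum_\alpha T^\alpha\,\iota(e_\alpha).\tag{1.1}$$
The $T^\alpha$ are computed from the symmetry. The numbers $\iota(e_\alpha)$ for $\alpha\neq0$ are left unknown, so the law is fixed only when $\dim A_{\mathfrak g}=1$.

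Homotopy algebra alone cannot find these numbers, because every choice of them defines an expectation with the same symmetry. The cones of Drummond-Cole and Terilla [2] have one-dimensional cohomology, but their general construction takes $\operatorname{Ker}\iota$ as input. We use instead an axiom of probability that is not imposed in [1]: a square has non-negative expectation.

The idea of combining this axiom with integration by parts is the bootstrap of Anderson–Kruczenski [3] and Lin [4]. Kazakov and Zheng justified it for the one-matrix model [5]. In one variable, a uniqueness statement for the quartic weight goes back to Lew and Quarles [6], and Berenstein and Rodriguez [7] give numerical evidence and a heuristic explanation for fast convergence. Related work includes Lasserre's use of Stokes constraints [8], the algebra of polynomial Stein operators [9], and the eigenstate bootstrap [10].

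In several variables there are two obstacles. A functional that is non-negative on squares need not come from a measure [11], and this gap is visible in bootstrap bounds at finite degree [12]. Moreover, a measure that satisfies the symmetry on polynomials need not satisfy it on test functions. The usual remedies are an Archimedean condition or Carleman's condition [11]. Neither is available in general, even for a density $e^{-S}$ on $\mathbb R^n$ with $S$ a polynomial, since $S$ may grow like an arbitrarily small power of $|x|$ along some curves.

We show that a transitive first order symmetry overcomes both obstacles, and we find the optimal general rate. The main outside input is Hien's duality theorem [13]. We also borrow two devices: Baker–Akhiezer functions on projective varieties (compare [14]), and the use of Hartogs series to produce holomorphic functions of prescribed size [15].

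## 2 Summary

Let $A$ be the coordinate ring of a smooth, geometrically connected affine variety over $\mathbb R$ of dimension $n\ge1$. Write $X$ for its complex points and $X_{\mathbb R}$ for its real points. Fix generators $x_1,\dots,x_N$ of $A$, and let $A_d$ be the span of their monomials of degree at most $d$. Let $\varrho$ be an infinitesimal symmetry of some expectation on $A$, so that $A_{\mathfrak g}\ne0$.

**Definition 2.1.** The symmetry is *transitive* if each $\varrho(g)$ is the sum of a vector field and a function, and these vector fields span the tangent space at every point of $X$.

Let $V$ be the space of real linear functionals on $A$ that vanish on $\varrho(\mathfrak g)A$. Put
$$\mathcal P_d=\{\iota\in V:\ \iota(1)=1,\ \iota(f^2)\ge0\text{ for all }f\in A_d\},\qquad \mathcal P=\bigcap_d\mathcal P_d .$$

**Definition 2.2.** A Radon measure $\mu$ on $X_{\mathbb R}$ is *invariant* if $\int\varrho(g)\phi\,d\mu=0$ for all $g\in\mathfrak g$ and $\phi\in C_c^\infty(X_{\mathbb R})$. A connected component $Y$ of $X_{\mathbb R}$ is a *Gibbs component* if it carries an invariant probability measure $\mu_Y$ with all moments finite.

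For a transitive symmetry $\mu_Y$ is unique. We write $\iota_Y(f)=\int f\,d\mu_Y$, and we let $\Delta$ be the convex hull of the finitely many $\iota_Y$.

**Theorem 2.1.** *Let $\varrho$ be transitive. Then $A_{\mathfrak g}$ is finite dimensional, the $\iota_Y$ are linearly independent elements of $V$, and*
$$\mathcal P=\Delta .$$
*Moreover, given a norm on $V$, there are $C,c,d_0>0$ such that for $d\ge d_0$ every element of $\mathcal P_d$ lies within $Ce^{-c\sqrt d}$ of $\Delta$. If there is no Gibbs component, then $\mathcal P_d$ is empty for $d\ge d_0$.*

We now return to (1.1). The degree zero part of a complete space of homotopical random variables is represented by a series $\gamma(t)\in A[[t]]$. Its flat coordinates are given by
$$[e^{\gamma(t)}]=e_0+\sum_\alpha T^\alpha(t)e_\alpha\quad\text{in }A_{\mathfrak g}[[t]].$$
Since $T^\alpha=t^\alpha+O(t^2)$, there is a unique formal map $\tau(s)$ with $[e^{\gamma(\tau(s))}]=[e^{\sum s_ix_i}]$. For a real vector $u=(u_\alpha)$ with $u_0=1$, set
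$$Z_u=1+\sum_\alpha u_\alpha T^\alpha,\qquad \mathcal H_d(u)=\Big(\partial_s^{\beta+\beta'}Z_u(\tau(s))\big|_{s=0}\Big)_{|\beta|,|\beta'|\le d}.$$
This matrix is affine in $u$ and is computed without knowing $\iota$. It is positive semidefinite exactly when the functional $e_\alpha\mapsto u_\alpha$ belongs to $\mathcal P_d$. Hence Theorem 2.1 gives the following.

**Corollary 2.1.** *Let $\iota$ be non-negative on squares and have a transitive symmetry. Suppose that $X_{\mathbb R}$ is connected, or more generally has at most one Gibbs component. Then $u_\alpha=\iota(e_\alpha)$ is the only vector for which every $\mathcal H_d(u)$ is positive semidefinite. If $\mathcal H_d(u)$ is positive semidefinite for one $d\ge d_0$, then each Taylor coefficient of $Z_u-Z$ is $O(e^{-c\sqrt d})$.*

There is also a cohomological formula for the unknowns.

**Corollary 2.2.** *Let $\varrho$ be transitive. If $f\in A$ satisfies $\iota_Y(f)>0$ for every Gibbs component $Y$, then $f$ is congruent to a sum of squares modulo $\varrho(\mathfrak g)A$. In the situation of Corollary 2.1,*
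$$\iota(f)=\sup\{\lambda\in\mathbb R:\ f-\lambda\text{ is cohomologous to a sum of squares}\}.$$

For example, let $S$ be any real polynomial on $\mathbb R^n$ that tends to $+\infty$ at infinity, and take the operators $\partial_i-\partial_iS$. Then the normalized integral against $e^{-S}dx$ is the only unital functional that satisfies the Schwinger–Dyson equations and is non-negative on squares.

One would like Theorem 2.1 to hold under Park's hypothesis $\dim A_{\mathfrak g}<\infty$ alone, and with an exponential rate. Neither is possible.

**Theorem 2.2.**

1. *There is a transitive symmetry with one Gibbs component such that, for every $d\geq1$, the set $\mathcal P_d$ contains a point at distance at least $e^{-C\sqrt d}$ from $\Delta$.*
2. *There is a symmetry with $\dim A_{\mathfrak g}<\infty$, generated by second order operators whose symbols span $S^2TX$ everywhere, such that some element of $\mathcal P$ is given by no invariant probability measure.*
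3. *The same failure occurs for a first order symmetry of $\mathbb R[x,y]$ with $\dim A_{\mathfrak g}<\infty$ that is transitive off the coordinate axes.*

The plan of the paper is as follows. Section 4 represents the elements of $V$ by complex cycles and estimates them. Section 5 constructs holomorphic random variables that are bounded on these cycles, and transfers positivity to them. Section 6 shows that a class killed by all the $\iota_Y$ has exponentially small representatives on the real locus, and proves Theorem 2.1. Section 7 proves Theorem 2.2.

## 3 Conventions

The letters $C,c$ denote positive constants which may change from line to line. They do not depend on the degrees $d,m$ or on the functional $L\in V$ under consideration. A change of generators of $A$ changes degrees by a bounded factor, so it affects only the constants in Theorem 2.1.

For a polynomial $p$, let $\|p\|_1$ be the sum of the absolute values of its coefficients. In a fixed number of variables and in degree at most $m$, with $m\ge1$, this norm and the $L^2$ norm on a fixed cube agree up to a factor $e^{Cm}$.

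We use the following facts from several complex variables [16–18].

* **(S1)** On a Stein manifold, $\bar\partial$ is exact in positive degrees with values in any holomorphic vector bundle. Additive Cousin problems are solvable, and holomorphic functions extend from closed submanifolds. An open sublevel set of a continuous plurisubharmonic function is again Stein.
* **(S2)** A Stein submanifold of a complex manifold is a holomorphic retract of a neighbourhood.
* **(S3)** A polynomially convex compact set $K\subset\mathbb C^M$ has a basis of Stein neighbourhoods. For each neighbourhood $U$ there are a compact $K'\subset U$ and $C,c>0$ with the following property. Every $F\in\mathcal O(U)$ is approximated on $K$, within $Ce^{-ck}\max_{K'}|F|$, by a polynomial of degree at most $k$.

In Sections 4–6 the symmetry is transitive.

## 4 Preludes

### 4.1 Transitive symmetries and flat connections

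**Lemma 4.1.** *For each algebraic vector field $\xi$ there is a unique first order operator $\rho_\xi$ with symbol $\xi$ and image in $\varrho(\mathfrak g)A$. Locally on $X$ there is a holomorphic volume form $\varpi$, unique up to a constant, such that*
$$\operatorname{Lie}_\xi(f\varpi)=(\rho_\xi f)\,\varpi\qquad\text{for all }\xi\text{ and }f .$$

*Proof.* By transitivity, some finite sum $\sum\varrho(g_i)\circ f_i$ has symbol $\xi$. Two candidates for $\rho_\xi$ differ by an element of the ideal
$$I=\{a\in A: aA\subset\varrho(\mathfrak g)A\}.$$
This ideal is stable under all vector fields, because $\xi(a)=[\rho_\xi,a]$. At any point of $X$, repeated differentiation turns a nonzero function into one that does not vanish there. So $I=0$ or $I=A$, and $A_{\mathfrak g}\neq0$ forces $I=0$.

Uniqueness gives $\rho_{f\xi}=\rho_\xi\circ f$ and $[\rho_\xi,\rho_\eta]=\rho_{[\xi,\eta]}$. For a local algebraic volume form $\omega$, these identities say that $\alpha(\xi)=\rho_\xi(1)-\operatorname{div}_\omega\xi$ is a closed algebraic one-form. Take $\varpi=e^{\int\alpha}\omega$. The ratio of two such forms is killed by every $\xi$. ∎

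A *twisted form* is a differential form $u$ with values in the anticanonical bundle $E$. Locally $u\varpi$ is an ordinary form, and $(\nabla u)\varpi=d(u\varpi)$ defines an algebraic flat connection on $E$. Functions are the same as twisted $(n,0)$-forms, and $\nabla(i_\xi f)=\rho_\xi f$. Therefore
$$A_{\mathfrak g}\otimes\mathbb C=H^n_{dR}(X,E,\nabla).\tag{4.1}$$

Lemma 4.1 also shows that the invariant measures are locally the constant multiples of $|\varpi|$. Thus a component $Y$ of $X_{\mathbb R}$ carries at most one nonzero invariant measure up to scale. By Poincaré duality with local coefficients, a compactly supported twisted $n$-form on $Y$ has a compactly supported $\nabla$-primitive if and only if its integral against every invariant measure on $Y$ vanishes.

### 4.2 The potential at infinity

Choose a smooth projective compactification $\overline X$ over $\mathbb R$ whose boundary $D$ has normal crossings. In a chart $U_j$ where $D=\{z_1\cdots z_l=0\}$, integration of the Laurent expansion of $\alpha$ gives
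$$\varpi=e^{-S_j}z^{\mathbf a}\omega_j .\tag{4.2}$$
Here $S_j$ is meromorphic with poles on $D$, $\mathbf a\in\mathbb C^l$, and $\omega_j$ generates $\Omega^n(\log D)$. The differences $S_j-S_k$ have logarithmic differentials, so they are holomorphic.

The fractional ideal $\mathcal O+\mathcal O S_j$ is therefore globally defined and real. After blowing up over $D$ we may assume that it is invertible. Then locally $S_j$ or $1/S_j$ is holomorphic. So we can choose finitely many charts such that in each of them
$$S_j=0\qquad\text{or}\qquad S_j=z^{-\mathbf e},\quad 0\ne\mathbf e\in\mathbb Z_{\ge0}^l .$$

We may take $\overline X$ to be obtained from a projective closure of $X$ by blowing up over the boundary. Then $D$ supports a very ample divisor. After changing generators, $\overline X$ is the projective closure of $X\subset\mathbb C^N$. The function $\langle x\rangle=(1+|x|^2)^{1/2}$ is locally comparable to $\prod_{i\le l}|z_i|^{-m_i}$ with all $m_i\ge1$.

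We measure tensors and twisted forms with a Hermitian metric on $T\overline X(-\log D)$. We call them *moderate* if they are bounded by a power of $\langle x\rangle$.

Take a partition of unity $\theta_j$, and let $S$ be the average of $\sum\theta_jS_j$ and its conjugate under the real structure. Then $S$ is smooth on $X$ and moderate, $S(\bar x)=\overline{S(x)}$, and $S-S_j$ extends smoothly across $D$. In general $S$ cannot be chosen holomorphic.

### 4.3 Cycles

**Definition 4.1.** A *cycle* is a closed current $\Gamma$ of order zero, acting on twisted $n$-forms on $X$, such that for every $k$ the function $\langle x\rangle^k$ is integrable against the mass of $\Gamma$ and $\langle x\rangle^ke^{-\operatorname{Re}S}$ is bounded on $\operatorname{supp}\Gamma$.

Cutting off by functions of $\langle x\rangle/R$ and letting $R\to\infty$ gives Stokes' formula: $\langle\Gamma,\nabla\beta\rangle=0$ whenever $\beta$ and $\nabla\beta$ are moderate on $\operatorname{supp}\Gamma$.

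Hien's theorem [13] concerns a flat algebraic connection on a smooth quasi-projective complex variety. It states that integration is a perfect pairing of finite dimensional spaces between its algebraic de Rham cohomology and the rapid decay homology of the dual connection.

In our case a rapid decay cycle is a finite sum of smooth simplices in the real oriented blow-up of $\overline X$ along $D$. Each simplex carries a branch of $\varpi$ that decays on it faster than all powers of $\langle x\rangle$. By (4.2), it defines a cycle in the above sense. Together with (4.1) this gives:

> $V$ is finite dimensional, and every $L\in V$ is of the form $f\mapsto\langle\Gamma,f\rangle$ for a cycle $\Gamma$.

**Lemma 4.2.** *Let $Y$ be a component with a nonzero invariant measure. Then $Y$ is a Gibbs component if and only if $\langle x\rangle^ke^{-S}$ is bounded on $Y$ for every $k$. In that case integration against $\mu_Y$ is a cycle, and $\iota_Y\in V$.*

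*Proof.* Cover $X$ by finitely many semianalytic polysectors, in slightly shrunken charts, on which the $\arg z_i$ are bounded. Each meets $Y$ in finitely many connected sets. By (4.2), the density of the measure with respect to a Riemannian volume on the compact manifold $\overline X(\mathbb R)$ therefore lies between $c\langle x\rangle^{-C}e^{-S}$ and $C\langle x\rangle^Ce^{-S}$. This proves sufficiency.

Conversely, the ball of radius $c\langle x\rangle^{-C}$ about $x\in Y$ in $\overline X(\mathbb R)$ lies in $Y$, and $S$ and $\log\langle x\rangle$ vary by at most $1$ on it. Integrating over this ball turns finiteness of all moments into the pointwise bounds. The last statement follows from invariance and Stokes' formula. ∎

Let $\mathcal B$ be the algebra of holomorphic functions on $X$ that are moderate on every set $\{\operatorname{Re}S\ge-R\}$. For $\kappa\ge1$ put $w=\operatorname{Re}S+\kappa$ and
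$$G_\kappa=\{w\ge2,\ (\operatorname{Im}S)^2\le\kappa w,\ \langle x\rangle\le w^\kappa\},\qquad \|F\|_\kappa=\sup_{G_\kappa}|F|e^{-w/4}.$$

**Lemma 4.3.** *For every $F\in\mathcal B$ there is a smooth closed twisted $n$-form $\sigma_F$, vanishing where $\operatorname{Re}S$ is large, with $\langle\Gamma,\sigma_F\rangle=\langle\Gamma,F\rangle$ for all cycles $\Gamma$. For every cycle $\Gamma$ and all sufficiently large $\kappa$,*
$$|\langle\Gamma,FF'\rangle|\le C\|F\|_\kappa\|F'\|_\kappa\qquad(F,F'\in\mathcal B).\tag{4.3}$$

*Proof.* In a chart with $S_j=z^{-\mathbf e}$ and, say, $\mathbf e_1>0$, let $v_j$ be the real vector field corresponding to $-\mathbf e_1^{-1}z^{\mathbf e}z_1\partial_{z_1}$. Then $v_j(S_j)=1$. In the other charts let $v_j=0$. The field $v=\sum\theta_jv_j$ is smooth on $\overline X$ and tangent to $D$, so it has a complete flow $\Phi_s$ on $X$.

Where $|S|$ is large, the coefficients of $v$ in a logarithmic frame are $O(1/|S|)$, and so are all their derivatives along that frame. Moreover,
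$$v(S)=1+O(1/|S|),\qquad v(\log\langle x\rangle)=O(1/|S|),\qquad v(\log|\varpi|)=-1+O(1/|S|).$$
Choose $R$ so large that these estimates hold and $v(\operatorname{Re}S)\ge1/2$ on $\{\operatorname{Re}S>R\}$. For $x$ in this set and $s\ge0$ we have $|S(\Phi_sx)|\ge R+s/2$. Integration gives
$$S(\Phi_sx)=S(x)+s+O(\log(2+s)),\qquad \langle\Phi_sx\rangle\le(2+s)^C\langle x\rangle,\tag{4.4}$$
and
$$|\varpi(\Phi_sx)|\le(2+s)^Ce^{-s}|\varpi(x)|,$$
where $\varpi$ is continued along the trajectory. By Gronwall's inequality, the derivatives of $\Phi_s$ of each order grow at most polynomially in $s$. The derivatives of $F$ are moderate on $\{\operatorname{Re}S>R\}$ by Cauchy's estimates. Hence
$$(HF)\,\varpi=-\int_0^\infty\Phi_s^*\big(i_v(F\varpi)\big)\,ds$$
defines a smooth moderate twisted form on $\{\operatorname{Re}S>R\}$. Cartan's formula gives $\nabla HF=F$.

Let $\theta$ be a smooth function of $\operatorname{Re}S$ that equals $0$ below $R+1$ and $1$ above $R+2$. Put
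$$\sigma_F=F-\nabla(\theta HF)=(1-\theta)F-d\theta\wedge HF .$$
Stokes' formula proves the first assertion.

The set $\operatorname{supp}\Gamma\cap\{\operatorname{Re}S\le R+2\}$ is compact. By (4.4), for large $\kappa$ the set $G_\kappa$ contains it, together with the forward trajectories of its points in $\operatorname{supp}d\theta$. The formula for $HF$ now gives
$$|\langle\Gamma,\sigma_F\rangle|\le C\sup_{G_\kappa}|F|e^{-w/2}.$$
Apply this to $FF'$. ∎

## 5 Bounded random variables

Polynomials are usually unbounded on a cycle. We shall replace them by functions of the shape $x^\beta e^{-t_0S}$. Since $S$ need not be holomorphic, we first construct substitutes for $e^{-tS}$.

### 5.1 The construction

**Lemma 5.1.** *There are $t_0\in(0,1/4]$, an integer $b$, and finitely many holomorphic functions $\Psi_a(t,x)$ on $\{|t|<3t_0\}\times X$ such that $\Psi_a(\bar t,\bar x)=\overline{\Psi_a(t,x)}$ and*
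$$c\langle x\rangle^be^{-\operatorname{Re}(tS)}\le\max_a|\Psi_a(t,x)|\le C\langle x\rangle^be^{-\operatorname{Re}(tS)}.\tag{5.1}$$
*The coefficient of $t^k$ in $\Psi_a$ belongs to $A_{b+Ck}$.*

*Proof.* The collections $(s_j)$ with $s_je^{-tS_j}=s_ke^{-tS_k}$ are the sections of a holomorphic line bundle $\mathcal N$ on $\mathbb C\times\overline X$, which is trivial at $t=0$. Choose $b\geq1$ so that $H^1(\overline X,\mathcal O(b))=0$ and $H^0(\overline X,\mathcal O(b'))=A_{b'}\otimes\mathbb C$ for all $b'\ge b$.

By the base change theorem, a basis of $H^0(\overline X,\mathcal O(b))$ extends to sections of $\mathcal N(b)$ for small $t$. By compactness, these sections generate $\mathcal N(b)$ for small $t$. With $x_0$ the homogenizing coordinate, the functions $\Psi=s_je^{-tS_j}/x_0^b$ satisfy (5.1).

The conjugates $\Psi^*(t,x)=\overline{\Psi(\bar t,\bar x)}$ obey the same bounds. Replace each $\Psi$ by the pair $(\Psi+\Psi^*)/2$ and $(\Psi-\Psi^*)/2i$.

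Cauchy's estimate on $|t|=t_0/(1+|S(x)|)$ bounds the coefficient of $t^k$ by a constant times $\langle x\rangle^b(1+|S|)^k$. The coefficient therefore extends to a real section of $\mathcal O(b+Ck)$, for a fixed integer $C$. ∎

Fix $k_0\ge1$. Let $y_1(t,x),\dots,y_M(t,x)$ be the functions $\Psi_a(t,x)x^\beta$ with $|\beta|\le k_0$, and put
$$y=y(t_0,\cdot):X\to\mathbb C^M .$$
We write $y_a$ and $y_{a,i}$ for the coordinates corresponding to $\Psi_a$ and $\Psi_ax_i$. Let $\Lambda$ be the linear subspace on which all the $y_a$ vanish, and let $|y|_\Lambda=(\sum_a|y_a|^2)^{1/2}$.

We have $x_i=y_{a,i}/y_a$ wherever $y_a\ne0$. Hence $y$ is a closed embedding of $X$ into $\mathbb C^M\setminus\Lambda$, and $y^{-1}(\mathbb R^M)=X_{\mathbb R}$. Its coordinates belong to $\mathcal B$. They are bounded on every $G_\kappa$ and on the support of every cycle. By Lemma 4.2 and (5.1), we can choose $k_0$ so large that the following holds.

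> **(U)** The map $y$ is unbounded on every component that carries a nonzero invariant measure but is not a Gibbs component.

### 5.2 Approximation by ordinary random variables

The next lemma is the source of the exponent $1/2$.

**Lemma 5.2.** *Given $\kappa$ and $B\ge1$, there is $C$ with the following property. For every $m\geq 1$ and every monomial $y^\beta$ of degree at most $m$, some $f\in A_{Cm^2}$ satisfies $\|y^\beta-f\|_\kappa\le e^{-Bm}$.*

*Proof.* Put $\ell=|\beta|$ and $h=1/(2m)$, and substitute $t=hz/(1-z)$. The values $t_0$ and $2t_0$ correspond to
$$z_0=\frac{t_0}{t_0+h},\qquad z_1=\frac{2t_0}{2t_0+h},\qquad\text{with}\quad \frac{z_0}{z_1}\le1-\frac1{3m}.$$
The disc $|z|\le z_1$ maps into $|t|\le2t_0$. Put $r=|t+h|$. On the circle $|z|=z_1$,
$$\operatorname{Re}t+\frac h2=\frac{1-z_1^2}{2h}\,r^2\ge\frac{r^2}2 .$$
Also $|\operatorname{Im}t|\le r$ and $\ell h/2\le1/4$. On $G_\kappa$ it follows that
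$$-\ell\operatorname{Re}(tS)-\frac w4\le\ell\Big(\kappa-\frac{r^2w}2+r\sqrt{\kappa w}\Big)\le\ell\Big(2\kappa-\frac{r^2w}4\Big).$$

Take an integer $q\ge\kappa(b+k_0)$, so that $|y_j(t,x)|\le Cw^qe^{-\operatorname{Re}(tS)}$ on $G_\kappa$. The function
$$U(z,x)=(t+h)^{2q\ell}\,y(t,x)^\beta$$
then satisfies, for $|z|=z_1$ and $x\in G_\kappa$,
$$|U(z,x)|e^{-w/4}\le\Big(C(r^2w)^qe^{-r^2w/4}\Big)^\ell\le e^{Cm}.$$

Write $U=\sum_kU_kz^k$. Cauchy's estimate gives $\|U_k\|_\kappa\le e^{Cm}z_1^{-k}$, and Lemma 5.1 gives $U_k\in A_{C(m+k)}$. Consequently
$$\Big\|y^\beta-(t_0+h)^{-2q\ell}\sum_{k<k_1}U_kz_0^k\Big\|_\kappa\le e^{Cm-k_1/(3m)} .$$
Take $k_1$ to be a sufficiently large multiple of $m^2$. ∎

For $L\in V$ represented by a cycle $\Gamma$, and a polynomial $p$ on $\mathbb C^M$, define
$$\widehat L(p)=\langle\Gamma,p\circ y\rangle .$$
By (4.3) and Lemma 5.2, $\widehat L(y^\beta)$ is the limit of the values of $L$ on approximants $f\in A$. The same approximants serve for any two cycles once $\kappa$ is large. Thus $\widehat L$ is real on real polynomials and does not depend on $\Gamma$.

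In particular the $\iota_Y$ are linearly independent. Indeed, if $\sum\lambda_Y\iota_Y=0$, then the compactly supported signed measure $\sum\lambda_Y\,y_*\mu_Y$ on $\mathbb R^M$ has vanishing moments. So it is zero, and every $\lambda_Y$ vanishes because $y$ is injective.

Extend the $\iota_Y$ to a basis of $V$, and choose a cycle for each basis element, taking $\mu_Y$ for $\iota_Y$. This gives a linear choice $L\mapsto\Gamma_L$. Fix $\kappa$ large enough for all these cycles. Multiply the $\Psi_a$ by a small constant so that $\max_j|y_j|\le1/2$ on their supports. Then
$$|\widehat L(y^\beta)|\le C\,2^{-|\beta|}\,\|L\|.\tag{5.2}$$

### 5.3 The effect of positivity

**Proposition 5.1.** *There is $C$ with the following property. Let $m\ge1$ and $d\ge Cm^2$, and let $L\in V$ satisfy $L(f^2)\ge0$ for all $f\in A_d$. Then every polynomial $p$ of degree at most $m$ satisfies*
$$\widehat L(p^2)\ge-e^{-m}\|L\|\,\|p\|_1^2\qquad\text{if }p\text{ is real},\tag{5.3}$$
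$$|\widehat L(p)|\le Cm^M\|L\|\max_{[-1,1]^M}|p| .\tag{5.4}$$

*Proof.* Let $\nu$ be Lebesgue measure on $[-\frac12,\frac12]^M$. Choose $B_0\ge1$ such that $\nu(p^2)\ge e^{-B_0m}\|p\|_1^2$ for all real $p$ of degree at most $m$.

For such $p$, Lemma 5.2 gives $f\in A_d$ with $\|p\circ y-f\|_\kappa\le e^{-Bm}\|p\|_1$. We also have $\|p\circ y\|_\kappa\le e^{Cm}\|p\|_1$, with $C$ independent of $B$. If $B$ is large, (4.3) yields
$$\widehat L(p^2)=L(f^2)+\big\langle\Gamma_L,(p\circ y-f)(p\circ y+f)\big\rangle\ge-e^{-B_0m}\|L\|\,\|p\|_1^2 .$$
This proves (5.3). It also shows that $\widetilde L=\widehat L+\|L\|\nu$ is non-negative on squares of polynomials of degree at most $m$. Note that $\widetilde L$ still obeys (5.2).

The Chebyshev polynomials satisfy $\mathsf T_k(s)^2\le1+(2s)^{2k}$ on $\mathbb R$. The difference is therefore a sum of squares of polynomials of degree at most $k$. Put $\mathsf T_\beta=\prod_j\mathsf T_{\beta_j}(y_j)$. By telescoping,
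$$\prod_j\big(1+(2y_j)^{2\beta_j}\big)-\mathsf T_\beta^2$$
is a sum of squares of polynomials of degree at most $|\beta|$. For $|\beta|\le m$, the bound (5.2) now gives $\widetilde L(\mathsf T_\beta^2)\le C\|L\|$.

Since $2|\widetilde L(\mathsf T_\beta)|\le\widetilde L(1)+\widetilde L(\mathsf T_\beta^2)$, we obtain $|\widehat L(\mathsf T_\beta)|\le C\|L\|$. The Chebyshev expansion of $p$ involves only $|\beta|\le m$, and its coefficients are bounded by $2^M\max_{[-1,1]^M}|p|$. This proves (5.4). ∎

## 6 Determination of the law

Let $\mathbb D$ be the closed unit polydisc in $\mathbb C^M$. Put
$$X(r)=\{x\in X:\max_j|y_j(x)|<r\},\qquad X[r]=\{x\in X:\max_j|y_j(x)|\le r\}.$$
For every $\delta>0$, the set $X[r]\cap\{|y|_\Lambda\ge\delta\}$ is compact.

### 6.1 A polynomially convex set

**Lemma 6.1.** *The compact set $K=(y(X)\cup\Lambda\cup\mathbb R^M)\cap\mathbb D$ is polynomially convex.*

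*Proof.* Let $y^0\in\mathbb D\setminus K$. Choose $a$ with $y^0_a\ne0$, and put $x^0_i=y^0_{a,i}/y^0_a$. Extend the functions $y_j(x)$ to entire functions on $\mathbb C^N$.

Either $x^0\notin X$ or $y(x^0)\ne y^0$. So there is an entire function $g(x,y)$, affine in $y$, that vanishes on the graph of the map $y$ over $X$ and has $g(x^0,y^0)\ne0$. Let $g_k$ be its Taylor polynomial of degree $k$ in $x$. Then
$$q_k(y)=y_a^{2k}\,g_k\big(y_{a,1}/y_a,\dots,y_{a,N}/y_a,\ y\big)$$
is a polynomial. It satisfies $|q_k|\le C|y_a|^k$ on $\mathbb D$, and $|q_k(y^0)|\ge c^k$ for large $k$.

Let $0<\varepsilon<1$. At points of $y(X)\cap\mathbb D$ with $|y_a|\ge\varepsilon$ we have $|x_i|\le1/\varepsilon$. Since $g$ is entire, $|g_k|=|g_k-g|\le C_\varepsilon\varepsilon^k$ there. Hence $|q_k|\le C_\varepsilon\varepsilon^k$ on all of $(y(X)\cup\Lambda)\cap\mathbb D$.

The cube $[-1,1]^M$ is polynomially convex and does not contain $y^0$. Choose a polynomial $Q$ with $Q(y^0)=1$ and $|Q|\le c/2$ on the cube. If $\varepsilon\max_{\mathbb D}|Q|<c$ and $k$ is large, then $|Q^kq_k|$ is larger at $y^0$ than anywhere on $K$. ∎

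### 6.2 Small representatives

**Proposition 6.1.** *Let $f\in A$ satisfy $\iota_Y(f)=0$ for every Gibbs component $Y$. For every $m\ge1$ there is a complex polynomial $p_m$ of degree at most $Cm$ such that*
$$\max_{[-1,1]^M}|p_m|\le Ce^{-m},\qquad |L(f)-\widehat L(p_m)|\le Ce^{-m}\|L\|\quad\text{for all }L\in V .$$

*Proof.* We first find a smooth representative that vanishes near the real locus. We then make it holomorphic, and finally polynomial.

*Step 1: a smooth representative.* Let $\sigma=\sigma_f$ be given by Lemma 4.3. By (5.1), it vanishes where $|y|_\Lambda$ is small. So its support meets $X[3]$ in a compact set.

On each component $Y$ we choose a compactly supported twisted $n$-form that agrees with $\sigma|_Y$ on $Y\cap X[3]$ and has integral zero against every invariant measure.

* If $Y$ is a Gibbs component, take $\sigma|_Y$ itself. It has compact support because $Y\subset X[\frac12]$, and its integral is $\iota_Y(f)=0$.
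* Otherwise multiply $\sigma|_Y$ by a cutoff. If $Y$ carries a nonzero invariant measure, use (U) to correct the integral by a bump supported outside $X[3]$.

By Section 4.1, the resulting form on $X_{\mathbb R}$ equals $\nabla\eta$ with $\eta$ compactly supported.

Let $\pi$ be the projection of a tubular neighbourhood onto $X_{\mathbb R}$. The radial homotopy operator $I$, formed with flat transport, gives $\sigma=\pi^*(\sigma|_{X_{\mathbb R}})+\nabla I\sigma$. Thus $\beta_0=\pi^*\eta+I\sigma$ satisfies $\nabla\beta_0=\sigma$ near $X_{\mathbb R}\cap X[2]$. Both $\beta_0$ and $\sigma$ vanish near every real point outside $\operatorname{supp}\sigma\cup\operatorname{supp}\eta$.

Take a smooth function $\chi_0$, compactly supported in the tubular neighbourhood, that equals $1$ near the compact set $(\operatorname{supp}\sigma\cup\operatorname{supp}\eta)\cap X_{\mathbb R}\cap X[2]$. Put
$$\sigma'=\sigma-\nabla(\chi_0\beta_0).$$
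This form is closed, and $\langle\Gamma_L,\sigma'\rangle=L(f)$ for all $L$. The set $\operatorname{supp}\sigma'\cap X[2]$ is compact and disjoint from $X_{\mathbb R}$.

*Step 2: holomorphic representatives.* The function
$$\psi(y)=\sum_a|\operatorname{Im}y_a|+\sum_{a,j}|\operatorname{Im}(y_ay_j)|$$
is continuous and plurisubharmonic on $\mathbb C^M$, and its zero set is $\Lambda\cup\mathbb R^M$. Choose $C_1>0$ so that $\varphi=C_1\psi-4$ is positive on $y(\operatorname{supp}\sigma'\cap X[2])$. By (S1), the Hartogs domain
$$\Omega=\{(x,\zeta)\in X(2)\times\mathbb C:\ |\zeta|e^{\varphi(y(x))}<1\}$$
is Stein. The form $\sigma'/(1-\zeta)$, taken to be zero off $\operatorname{supp}\sigma'$, is smooth on $\Omega$, because $|\zeta|<1$ over that support.

Consider the twisted forms on $\Omega$ that do not involve $d\zeta$, with the differential $\nabla+d\bar\zeta\wedge\partial_{\bar\zeta}$. They form a double complex whose columns are the Dolbeault complexes of the pulled-back bundles $\Omega^p_X\otimes E$. Our form is closed. By (S1) we can remove its components of positive antiholomorphic degree one after another, starting from the highest. This gives a holomorphic function $F$ on $\Omega$ and a smooth form $\beta'+d\bar\zeta\wedge\beta''$ with
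$$\frac{\sigma'}{1-\zeta}=F+\nabla\beta',\qquad \partial_{\bar\zeta}\beta'=\nabla\beta''.\tag{6.1}$$

Expand $F=\sum_mF_m(x)\zeta^m$. By Cauchy's estimates, $F_m=O(e^{Cm})$ on each compact subset of $X(2)$. On compact subsets of $X(2)\cap\{\varphi\circ y<-2\}$ we have $F_m=O(e^{-2m})$.

Choose $\delta>0$ so that $\varphi<-3$ on $2\mathbb D\cap\{|y|_\Lambda\le2\delta\}$. Let $\chi$ be a smooth function of $|y|_\Lambda$ that equals $0$ below $\delta$ and $1$ above $2\delta$. Then $\chi=1$ on $\operatorname{supp}\sigma'\cap X[2]$, and $\operatorname{supp}\chi\cap\operatorname{supp}\Gamma_L$ is compact. For small $\zeta$, (6.1) gives
$$\frac{L(f)}{1-\zeta}-\langle\Gamma_L,\chi F(\cdot,\zeta)\rangle=-\langle\Gamma_L,d\chi\wedge\beta'(\cdot,\zeta)\rangle .$$
The right side is defined for $|\zeta|<e^3$. It is holomorphic there, since its $\bar\zeta$-derivative is $\langle\Gamma_L,\nabla(d\chi\wedge\beta'')\rangle=0$. Comparing Taylor coefficients, we get
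$$|L(f)-\langle\Gamma_L,\chi F_m\rangle|\le Ce^{-m}\|L\|.\tag{6.2}$$

*Step 3: polynomial representatives.* Put
$$K_0=[-1,1]^M\cup(K\cap\{|y|_\Lambda\le2\delta\}),\qquad K_1=y(X)\cap\mathbb D\cap\{|y|_\Lambda\ge\delta\}.$$
These compact sets cover $K$, and $K_0$ lies in the open set $U_0=\{\varphi<-3\}$.

By (S2) there is a holomorphic map $\pi_1$ from a neighbourhood of $y(X)$ to $X$ with $\pi_1\circ y=\mathrm{id}$. Choose a neighbourhood $U_1$ of $K_1$ such that $\pi_1(U_1)$ is relatively compact in $X(2)$ and $|\varphi\circ y\circ\pi_1-\varphi|<1/2$ on $U_1$. Then $F_m\circ\pi_1$ is $O(e^{Cm})$ on $U_1$ and $O(e^{-2m})$ on $U_0\cap U_1$.

By Lemma 6.1 and (S3), there is a Stein open set $U$ with $K\subset U\subset U_0\cup U_1$. The difference map
$$\mathcal O(U\cap U_0)\oplus\mathcal O(U\cap U_1)\to\mathcal O(U\cap U_0\cap U_1)$$
is a continuous surjection of Fréchet spaces. By the open mapping theorem, null sequences lift to null sequences. We can therefore write $F_m\circ\pi_1=g_{1,m}-g_{0,m}$ on the overlap, where $e^mg_{i,m}\to0$ locally uniformly on $U\cap U_i$.

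The functions $F_m\circ\pi_1-g_{1,m}$ and $-g_{0,m}$ glue to a holomorphic function on $U$ that is locally uniformly $O(e^{Cm})$. By (S3), a polynomial $p_m$ of degree at most $Cm$ approximates it on $K$ within $Ce^{-m}$.

Thus $p_m=O(e^{-m})$ on $K_0$, which proves the first estimate. Also $p_m\circ y-F_m=O(e^{-m})$ on $y^{-1}(K_1)$. Hence on $X[1]$,
$$p_m\circ y-\chi F_m=\chi\,(p_m\circ y-F_m)+(1-\chi)\,p_m\circ y=O(e^{-m}).$$
The cycle $\Gamma_L$ is supported in $X[1]$ and has mass at most $C\|L\|$. So (6.2) gives the second estimate. ∎

### 6.3 Proof of the main theorem

*Proof of Theorem 2.1.* Finite dimensionality was shown in Section 4.3 and linear independence in Section 5.2. Clearly $\Delta\subset\mathcal P$. Since $\Delta$ is closed, it remains to prove the estimate.

Let $L\in V$ satisfy $L(f^2)\geq0$ for all $f\in A_d$. Put $m=\lfloor c_0\sqrt d\rfloor$ with $c_0$ small. Choose finitely many $f\in A$ whose classes span the common kernel of the $\iota_Y$ in $A_{\mathfrak g}$. If $c_0$ is small enough, Proposition 5.1 applies to the corresponding polynomials $p_m$ of Proposition 6.1. It gives
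$$|L(f)|\le Cm^Me^{-m}\|L\|$$
for each of these $f$. By linear algebra,
$$L=\sum_Y\lambda_Y\iota_Y+L',\qquad |\lambda_Y|\le C\|L\|,\qquad \|L'\|\le Ce^{-m/2}\|L\|.\tag{6.3}$$

Next we bound the $\lambda_Y$ from below. Fix a Gibbs component $Y$ and a point $x_Y\in Y$. For any other Gibbs component $Y'$, the closure of $y(Y')$ is a compact subset of $y(Y')\cup\Lambda$, so it misses $y(x_Y)$. Choose a real polynomial $q$ with $q(y(x_Y))>2$ and $|q|\le1$ on all these closures.

Let $j=\lfloor\varepsilon m\rfloor$, where $\varepsilon>0$ is so small that $\deg q^j\le m$ and $\|q\|_1^{2j}\le e^{m/2}$. By (5.3), (5.2) and the choice of $q$,
$$\widehat L(q^{2j})\ge-\|L\|,\qquad |\widehat{L'}(q^{2j})|\le C\|L\|,\qquad 0\le\widehat{\iota_{Y'}}(q^{2j})\le1,\qquad \widehat{\iota_Y}(q^{2j})\ge c\,4^j .$$
Substituting in (6.3) gives $\lambda_Y\ge-C4^{-j}\|L\|$. Consequently $L^+=\sum_Y\max(\lambda_Y,0)\,\iota_Y$ satisfies
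$$\|L-L^+\|\le Ce^{-c\sqrt d}\,\|L\|.\tag{6.4}$$

If there is no Gibbs component, (6.4) forces $L=0$ for large $d$, so $\mathcal P_d$ is empty.

Otherwise let $L(1)=1$. Since $\|L^+\|\le CL^+(1)$, the estimate (6.4) gives $\|L\|\le C+Ce^{-c\sqrt d}\|L\|$. Hence $\|L\|\le C$ for large $d$. Then $L^+(1)=1+O(e^{-c\sqrt d})$, and the point $L^+/L^+(1)$ of $\Delta$ lies within $Ce^{-c\sqrt d}$ of $L$. ∎

*Proof of Corollary 2.2.* Let $\Sigma\subset A_{\mathfrak g}$ be the convex cone of classes of sums of squares. By the Cauchy–Schwarz inequality, a functional that is non-negative on $\Sigma$ and vanishes on $1$ is zero. Theorem 2.1 therefore says that the dual cone of $\Sigma$ is generated by the $\iota_Y$.

If all the $\iota_Y(f)$ are positive, then $[f]$ is an interior point of the closure of $\Sigma$. In finite dimensions, such a point belongs to $\Sigma$. The formula for $\iota(f)$ follows by applying this to $f-\lambda$ for $\lambda<\iota(f)$. ∎

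*Remark 6.1.* A Gibbs component is Zariski dense, so $\iota_Y(f^2)>0$ for $f\ne0$. Thus $\iota_Y$ is an interior point of $\mathcal P_d$ in the affine space $\{L\in V:L(1)=1\}$. When there is one Gibbs component, a finite degree therefore determines the law exactly only if $\dim A_{\mathfrak g}=1$. This is the case that Park proves to be homotopically completely integrable [1, Sect. 7.5]. ♮

## 7 Three examples

This section proves Theorem 2.2. The first two examples share an inequality. Write a real Laurent polynomial as
$$f(x)=p(s)+(x-x^{-1})q(s),\qquad s=x+x^{-1}.$$
For any weight $\Theta\ge0$, the symmetry $x\mapsto1/x$ removes the cross term, so
$$\int_0^\infty f^2\,\Theta(s)\,\frac{dx}x=2\int_2^\infty\big(p^2+(s^2-4)q^2\big)\frac{\Theta(s)\,ds}{\sqrt{s^2-4}}\ge2\int_3^\infty(p^2+q^2)\,\Theta(s)\,\frac{ds}s .\tag{7.1}$$
On the unit circle we have $|f|\le2\max_{[-2,2]}(|p|+|q|)$.

### 7.1 The rate is optimal

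*Example 7.1.* Let $A=\mathbb R[x,x^{-1}]$, with the transitive symmetry $x\partial_x-x+x^{-1}$. The only Gibbs component is $x>0$. Its expectation $\iota$ is the normalized integral against $e^{-x-1/x}dx/x$. The functional
$$L_1(f)=\int_0^{2\pi}f(e^{i\theta})e^{-2\cos\theta}\,d\theta$$
also belongs to $V$. The numbers $L_1(x^k)$ are bounded and the numbers $\iota(x^k)$ are not. Hence $L'=L_1-L_1(1)\iota$ is nonzero, and $L'(1)=0$.

The Laguerre polynomials satisfy
$$|\mathsf L_k(z)|\le\sum_j\frac{(k|z|)^j}{j!^2}\le e^{2\sqrt{k|z|}}.$$
Expanding in the polynomials $\mathsf L_k(2(s-3))$ and using the Cauchy–Schwarz inequality, we get for $\deg p\le d$ and $d\geq1$
$$\max_{[-2,2]}p^2\le e^{C\sqrt d}\int_3^\infty p^2e^{-2s}\,ds .$$
By (7.1) with $\Theta=e^{-s}$, it follows that $|L'(f^2)|\le e^{C\sqrt d}\iota(f^2)$ for all $f\in A_d$. Thus $\iota+e^{-C\sqrt d}L'$ belongs to $\mathcal P_d$. This proves part 1. ♮

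### 7.2 Symmetries of second order

The next example rests on the familiar fact that taking cubes can make a moment problem indeterminate [19].

*Example 7.2.* Let $A=\mathbb R[x^{\pm1},u,(u(1-u))^{-1}]$. On the cover $t^3=x$, put
$$W(t,u)=tu+\frac1t+\frac1{u(1-u)},\qquad \phi_\zeta=e^{-W(\zeta t,u)}\quad(\zeta^3=1).$$
Column operations turn the three rows $(1,t\partial_tW,\partial_uW)$, evaluated at $(\zeta t,u)$, into the rows $(1,-\zeta^{-1}t^{-1},\zeta t)$. Their determinant is a nonzero constant. So the $1$-jets of the three functions $\phi_\zeta$ are independent everywhere.

Put $D_1=x\partial_x$ and $D_2=\partial_u$. There are unique operators $Q_{ij}=D_iD_j+(\text{lower order})$ that kill all three functions. By Cramer's rule and uniqueness, their coefficients belong to $A$. The system $Q_{ij}\phi=0$ is a flat connection of rank three.

Let $\mathfrak g$ be generated by the transposes of the $Q_{ij}$ with respect to $dx\,du/x$. Then $A_{\mathfrak g}$ is the top de Rham cohomology of this connection, so it is finite dimensional.

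Let $\iota$ be the normalized integral against $e^{-W}dt\,du/t$ over $t>0$, $0<u<1$. Let $L_1$ be the integral against $e^{-W}dt\,du/(it)$ over $|t|=1$, $0<u<1$. Both belong to $V$ by integration by parts. As before, $L'=L_1-L_1(1)\iota$ is nonzero.

For a real polynomial $p$ of any degree, apply Cauchy's formula in the upper half-plane to
$$z\,p(3+z^2)\exp\big(-4(1-iz)^{2/3}\big)$$
at the points $z\in i[1,\sqrt5]$. Since $\operatorname{Re}(1-iz)^{2/3}\ge\frac12|1-iz|^{2/3}$ in that half-plane, the Cauchy–Schwarz inequality gives
$$\max_{[-2,2]}p^2\le C\int_3^\infty p^2e^{-2s^{1/3}}\,ds .$$
Now use (7.1) for each fixed $u\in(0,1)$, together with $tu+1/t\le s^{1/3}+1$, and integrate over $u$. This gives $|L'(f^2)|\le C\iota(f^2)$ for all $f\in A$. Hence $\iota+\varepsilon L'\in\mathcal P$ for small $\varepsilon\neq0$.

Suppose that an invariant probability measure represents $\iota+\varepsilon L'$. Its moments of $u$ and of $1-u$ are bounded, so it is concentrated on $0<u<1$. On each of the strips $x>0$ and $x<0$, with $t$ real, its density has the form $a\phi_1+\operatorname{Re}(a'\phi_\zeta)$, where $\zeta=e^{2\pi i/3}$.

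For $x>0$ the second term grows and oscillates as $t\to\infty$, so non-negativity forces $a'=0$. For $x<0$, finite mass forces $a=0$, and then oscillation forces $a'=0$. The measure therefore represents $\iota$, a contradiction. This proves part 2. ♮

### 7.3 First order symmetries that are not transitive

*Example 7.3.* Let $A=\mathbb R[x,y]$, where $x,y$ now denote two real variables. Let $\ell\ge3$ be a large integer, to be fixed below. Put
$$u=y/x,\qquad v=xu^\ell,\qquad W=u+u^{-1}+v+v^{-1},\qquad h=x^{\ell-1}y^\ell .$$
With $D_1=x\partial_x$, $D_2=y\partial_y$ and $W_i=D_iW$, let $\mathfrak g$ be generated by
$$\rho_1=(D_1-W_1)\circ h,\qquad \rho_2=(D_2-W_2)\circ h,\qquad \rho_3=(W_2D_1-W_1D_2)\circ h .$$
We have
$$hW=x^{\ell-2}y^{\ell+1}+x^\ell y^{\ell-1}+y^{2\ell}+x^{2\ell-2}.$$
So these first order operators have polynomial coefficients, all of which vanish at the origin.

Their symbols span the tangent space off the axes, and the tangent line of each punctured axis. The corresponding module over the Weyl algebra is therefore holonomic. By Bernstein's theorem that holonomic modules have finite dimensional de Rham cohomology [20], we get $\dim A_{\mathfrak g}<\infty$.

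Let $\mu$ be the normalization of $e^{-W}dx\,dy/(xy)$ on the positive quadrant, with expectation $\iota$. All its moments are finite, because $x$ and $y$ are Laurent monomials in $u$ and $v$. Both $\mu$ and the Dirac measure $\delta_0$ are invariant, and both define elements of $V$.

Every invariant probability measure is a convex combination of these two. Indeed, on each open quadrant it is a multiple of $e^{-W}dx\,dy/|xy|$, and this has finite mass only on the positive quadrant. After subtracting a multiple of $\mu$, we are left with an invariant measure on the axes. On $x=0$ we have $\rho_1\phi=(\ell-1)y^{2\ell}\phi$, and on $y=0$ we have $\rho_2\phi=\ell x^{2\ell-2}\phi$. So the remaining measure is concentrated at the origin.

We claim that for large $\ell$
$$f(0,0)^2\le C\,\iota(f^2)\qquad\text{for all }f\in A.\tag{7.2}$$
Granting this, $(1+\varepsilon)\iota-\varepsilon\delta_0$ belongs to $\mathcal P$ for small $\varepsilon>0$. It is not a convex combination of $\iota$ and $\delta_0$, which proves part 3.

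To prove (7.2), write
$$g(x)=f(x,xu)=\sum_jx^jP_j(u),\qquad \deg P_j\le j .$$
Let $|\cdot|_k$ be the norm of $L^2([2^{-k-1},2^{-k}],du/u)$, and put
$$N_k=\max_{x\in\mathbb C,\ |x|\le2^{k\ell}}|g(x)|_k .$$
By scaling and the comparison of norms in Section 3, there is an absolute constant $B\geq1$ with two properties:

* $|P|_k\le B^j|P|_{k+1}$ whenever $\deg P\le j$.
* A Hilbert space valued polynomial in $\xi$ of degree less than $p$ is bounded on the unit disc by $B^p$ times its norm in $L^2([1,2],d\xi/\xi)$.

Put $R=2^\ell/(2B)$ and $\eta=16B/R$, and fix $\ell$ so large that $\eta eB<1$. In particular $R\ge4$.

Write $x=2^{k\ell}\xi$. The first property and Cauchy's estimates give $|g|_k\le2N_{k+1}$ for $|\xi|\le R$. Hence on $|\xi|\le2$ the function $g$ differs from its Taylor polynomial of degree less than $p$ by at most $4(2/R)^pN_{k+1}$. By the second property,
$$N_k\le B^pM_k+8(2B/R)^pN_{k+1},$$
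where $M_k$ is the norm of $g$ in $L^2(d\xi\,du/(\xi u))$ on the region $1\le\xi\le2$, $2^{-k-1}\le u\le2^{-k}$.

On that region $2^{-\ell}\le v\le2$, so $W\le2^{k+1}+C$. Thus $M_k\le Ce^{2^k}\iota(f^2)^{1/2}$. Taking $p=2^k$, we obtain
$$N_k\le C(eB)^{2^k}\iota(f^2)^{1/2}+\eta^{2^k}N_{k+1}.$$
For fixed $f$ the sequence $N_k$ grows at most exponentially, so $\eta^{2^k-1}N_k\to0$. Iteration therefore gives
$$\sqrt{\log2}\,|f(0,0)|\le N_0\le C\,\iota(f^2)^{1/2}\sum_{k\ge0}\eta^{2^k-1}(eB)^{2^k}.$$
The series converges, which proves (7.2). ♮
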